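\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\sk}{\Sigma_K}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cat}{\operatorname{cat}}

\begin{document}

\title{The Kervaire sphere and the inertia groups of manifolds of small category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed spin manifold of dimension $8k+1$, and let $\sk$ be the Kervaire sphere. We study when $M\#\sk$ is diffeomorphic to $M$. Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. If $M$ is covered by at most $\alpha(k)/2$ stably parallelizable open sets, we give a necessary condition in terms of its middle dimensional cohomology. For simply connected $M$ the condition is sufficient when it is met by a suitable spherical class. For each $\epsilon>0$ and almost all $k$, this applies to every manifold whose connectivity is at least $\epsilon$ times its dimension. The main step extends a theorem of Brown and Peterson: a closed spin $(8k+2)$-manifold covered by at most $\alpha(k)$ stably parallelizable open sets has trivial Kervaire invariant.
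\end{abstract}

\section*{Introduction}

Fix $k\geq 1$ and put $m=4k+1$. Manifolds are smooth, and cohomology has $\bz/2$ coefficients. Let $\tau$ be the tangent bundle of $S^m$, and let $P$ be the plumbing of two copies of its disk bundle. The boundary $\sk=\p P$ is the Kervaire sphere of dimension $8k+1$. By a theorem of Brown and Peterson \cite{bp} it is exotic, and it generates $bP_{8k+2}\cong\bz/2$.

The inertia group $I(M)$ of a closed, connected, oriented manifold consists of the homotopy spheres $\Sigma$ for which $M\#\Sigma$ is orientation preservingly diffeomorphic to $M$. The problem of deciding which boundaries of parallelizable manifolds lie in $I(M)$ goes back to Browder \cite{browder} and Kosinski \cite{kos}. Brown and Steer \cite{bs} showed that $\sk$ lies in the inertia group of the unit sphere bundle of $\tau$. The most complete later results concern manifolds whose connectivity is close to half their dimension; see \cite{wall}, \cite{stolz}, \cite{sz}, and, for the related question on boundaries, \cite{bhs}, \cite{abd}. Our aim is to treat the Kervaire sphere under a much weaker hypothesis.

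For a manifold $M$, let $\ell(M)$ be the least number of open sets that cover $M$ and on each of which $TM$ is stably trivial. Thus $\ell(M)=1$ means that $M$ is stably parallelizable. In general $\ell(M)\leq \cat(M)+1$, where $\cat$ is the normalized Lusternik--Schnirelmann category. In particular, a $c$-connected $n$-manifold has
\begin{equation}\label{cat}
\ell(M)\leq \frac{n}{c+1}+1 .
\end{equation}

Let $K_m=K(\bz/2,m)$, and let $\Omega$ be the reduced spin bordism group $\tilde\Omega^{Spin}_{2m}(K_m)$. A compact spin $2m$-manifold $W$ and a class $x\in H^m(W,\p W)$ determine an element $[W,x]\in\Omega$. There is a distinguished element of order two,
$$
\lambda=[S^m\times S^m,\,x_1+x_2],
$$
where $x_1,x_2$ come from the two factors. For a closed spin $(8k+1)$-manifold $M$ define
$$
\Phi_M:H^{4k}(M)\to\Omega,\qquad \Phi_M(y)=[M\times I,\,\delta y],
$$
where $\delta:H^{4k}(M)\cong H^m(M\times I,M\times\p I)$ is the suspension isomorphism. We will see that $\Phi_M$ is a homomorphism.

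\begin{theorem}\label{one}
Let $M$ be a closed, connected spin manifold of dimension $8k+1$.
\begin{enumerate}
\item Suppose $2\ell(M)\leq\alpha(k)$. If there is a diffeomorphism $M\#\sk\cong M$ preserving the spin structures, then $\lambda$ is in the image of $\Phi_M$.
\item Suppose $M$ is simply connected and $\lambda=\Phi_M(y)$, where $y$ is Poincar\'e dual to a map $z:S^m\to M$ with $z^*TM$ stably trivial. Then $\sk\in I(M)$.
\end{enumerate}
\end{theorem}

Part (1) places no restriction on the fundamental group. The condition on spin structures is automatic when $H^1(M)=0$. For stably parallelizable manifolds the numerical hypothesis says only that $k$ is not a power of $2$. For fixed $\epsilon>0$, it holds by (\ref{cat}) for all manifolds of connectivity at least $\epsilon(8k+1)$ as soon as $\alpha(k)\geq 2/\epsilon+2$, and such $k$ have density one.

Part (2) is the classical surgery behind the examples of \cite{bs} and \cite{wall}. The new statement is part (1). It rests on the following theorem, whose case $\ell(T)=1$ is the theorem of Brown and Peterson.

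\begin{theorem}\label{two}
Let $T$ be a closed spin manifold of dimension $8k+2$ with $\ell(T)\leq\alpha(k)$. Then every Brown--Kervaire invariant of $T$ is trivial.
\end{theorem}

Some hypothesis is needed, since the product of $\mathbb{H}P^{2k}$ with the Lie framed torus has nontrivial invariant. The reduction to products with this torus, and the use of $KO$-characteristic numbers, are ideas of Brown and Peterson \cite{bp} and of Anderson, Brown and Peterson \cite{abpsu}; see also Brumfiel \cite{brum} and Ochanine \cite{och}. We combine them with a theorem of Peterson and Wood \cite{pet}, \cite{wood} on Stiefel--Whitney numbers, and with a $2$-adic estimate for all the coefficients of the $L$-polynomials.

Theorem \ref{one} falls short of a solution of the inertia problem for the Kervaire sphere. It says nothing about dimensions $8k+5$, and part (1) does not cover manifolds with large $\ell(M)$. It also leaves open the case in which $\lambda$ is hit by $\Phi_M$, but not by a class as in part (2).

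Section 1 recalls the Brown--Kervaire invariant and computes it on products with a torus. Theorem \ref{two} is proved in section 2. In section 3 we deduce theorem \ref{one}, and finish with applications to boundaries and to the smoothing of Poincar\'e complexes.

\section{The Kervaire invariant of a spin manifold}

We use two facts from Brown's paper \cite{brown}. First, for a closed spin $2m$-manifold $T$ and $x,y\in H^m(T)$,
\begin{equation}\label{quad}
[T,x+y]=[T,x]+[T,y]+\langle xy,[T]\rangle\,\lambda .
\end{equation}
Second, $\lambda$ has order exactly two provided that $\chi(Sq^{m+1})$ annihilates the Thom class of $MSpin$. This holds because
$$
Sq^{4k+2}=Sq^2Sq^{4k}+Sq^1Sq^{4k}Sq^1,
$$
and $Sq^1$ and $Sq^2$ annihilate that class.

The element $[W,x]$ does not change if $W$ is embedded in a larger $2m$-manifold and $x$ is extended by zero. Applying (\ref{quad}) in $M\times S^1$, where $\delta y\cdot\delta y'=0$, shows that $\Phi_M$ is a homomorphism. We also obtain the value of $[D(E),U_E]$ for two bundles $E$ over $S^m$, where $U_E$ is the Thom class:
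\begin{equation}\label{sphere}
[S^m\times D^m,U]=0,\qquad [D(\tau),U_\tau]=\lambda .
\end{equation}
Indeed, the first is $[S^m\times S^m,x_2]$, which bounds. The second holds because $\tau$ is the normal bundle of the diagonal in $S^m\times S^m$, and the diagonal is dual to $x_1+x_2$.

Choose a homomorphism $h:\Omega\to\bq/\bz$ with $h(\lambda)=\frac12$, and put $q(x)=h[T,x]$. By (\ref{quad}),
$$
q(x+y)=q(x)+q(y)+\tfrac12\langle xy,[T]\rangle .
$$
For a subspace $V\subset H^m(T)$ on which the cup product is nondegenerate, set
$$
\gamma(V)=|V|^{-1/2}\sum_{x\in V}e^{2\pi i\,q(x)} .
$$
This is multiplicative for orthogonal sums. It equals $1$ if $V$ has a Lagrangian subspace $L=L^\perp$ on which $q$ vanishes, since the sum over every coset of $L$ other than $L$ is zero.

The \emph{Brown--Kervaire invariant} associated with $h$ is $\gamma_h(T)=\gamma(H^m(T))$. We call it trivial if it equals $1$. If $T=\p W$, the image of $H^m(W)$ is a Lagrangian on which $q$ vanishes. Hence $\gamma_h$ is a homomorphism $\Omega^{Spin}_{2m}\to\mathbb{C}^\times$.

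Let $\bt$ be the two dimensional torus with its Lie spin structure. It represents $\eta^2$. The next formula is known \cite{bp}, \cite{och}; we give a proof that is valid for every $h$.

\begin{proposition}\label{torus}
If $N$ is a closed spin $8k$-manifold, then $\gamma_h(N\times\bt)=(-1)^{\sign N}$.
\end{proposition}

\begin{proof}
Let $s,t$ be a basis of $H^1(\bt)$. Then $H^m(N\times\bt)$ is the orthogonal sum of
$$
V_1=H^m(N)\oplus H^{m-2}(N)\,st\qquad\text{and}\qquad V_2=H^{4k}(N)\,s\oplus H^{4k}(N)\,t .
$$
The subspace $H^m(N)$ is a Lagrangian in $V_1$. For $x$ in it, $[N\times\bt,x]=\eta^2[N,x]$. For $j\leq 2m-1$ we have
$$
\tilde\Omega^{Spin}_j(K_m)\cong\pi_j(MSpin\wedge\Sigma^mH\bz/2),
$$
and $\eta$ acts as zero on the right hand side. So $\eta[N,x]=0$, and $\gamma(V_1)=1$.

The group $SL_2(\bz)$ preserves the spin structure of $\bt$ and permutes $s$, $t$, $s+t$ transitively. Therefore $q(ys)=q(yt)=q(y(s+t))$ for $y\in H^{4k}(N)$. The quadratic identity then forces this common value to be $\frac12\langle y^2,[N]\rangle$. Hence
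$$
q(ys+y't)=\tfrac12\langle y^2+y'^2+yy',[N]\rangle .
$$
Let $v\in H^{4k}(N)$ be the Wu class, so that $y^2=yv$. In the sum defining $\gamma(V_2)$, sum over $y$ first. Only $y'=v$ contributes, and we get $\gamma(V_2)=(-1)^{\langle v^2,[N]\rangle}$. Finally $\langle v^2,[N]\rangle\equiv\chi(N)\equiv\sign N$ modulo $2$.
\end{proof}

\section{Characteristic numbers and a proof of theorem \ref{two}}

The invariant $\ell$ enters in only one way. Consider stable characteristic classes, in any multiplicative cohomology theory, that vanish on trivial bundles. Then a product of $\ell(T)$ such classes of $T$ is zero, because the $i$th factor lifts to a class relative to the $i$th open set of the cover.

We first apply this to Stiefel--Whitney classes. The result is due to Peterson \cite{pet}, and we recall how it follows from Wood's theorem \cite{wood}. That theorem says that if $\alpha(e+j)>j$, then every polynomial of degree $e$ in $H^*((\mathbb{R}P^\infty)^j)$ is a sum of elements $Sq^iu$ with $i>0$.

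\begin{proposition}\label{sw}
If $T$ is a closed manifold of dimension $d>0$ and $\ell(T)\leq\alpha(d)$, then all Stiefel--Whitney numbers of $T$ vanish.
\end{proposition}

\begin{proof}
Let $J\subset H^*(BO)$ be the augmentation ideal and $U\in H^0(MO)$ the Thom class. The normal characteristic numbers of $T$ form the functional on $H^d(MO)$ induced by the Pontrjagin--Thom map $S^d\to MO$. This functional vanishes on the image of $Sq^i$ for $i>0$, and on $J^{\ell(T)}U$.

By Wu's formula, $J/J^2\cong\Sigma\tilde H^*(\mathbb{R}P^\infty)$ as a module over the Steenrod algebra. Since $Sq^iU\in JU$ for $i>0$, the module $J^jU/J^{j+1}U$ is a quotient of $(J/J^2)^{\otimes j}$. The latter is a direct summand of $\Sigma^jH^*((\mathbb{R}P^\infty)^j)$.

If $1\leq j<\ell(T)$, then $\alpha(d)>j$. So by Wood's theorem every element of $J^jU$ of degree $d$ is, modulo $J^{j+1}U$, a sum of Steenrod squares of positive degree. By descending induction on $j$, the functional vanishes on $JU$. This is all of $H^*(MO)$ in positive degrees.
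\end{proof}

Next we need an estimate for Hirzebruch's polynomials $L_j(p_1,\dots,p_j)$. Write $\nu$ for the $2$-adic valuation. We use that $\nu(f!)=f-\alpha(f)$, and that $\nu(B_{2j})=-1$ for the Bernoulli numbers. The coefficient of $x^{2j}$ in $x/\tanh x$ is $2^{2j}B_{2j}/(2j)!$, which has valuation $\alpha(j)-1\geq0$. Thus $L_j$ has coefficients in $\bz_{(2)}$.

\begin{lemma}\label{lpoly}
The coefficient of $p_{j_1}\cdots p_{j_r}$ in $L_j$ has valuation at least $\alpha(j)-r$.
\end{lemma}

\begin{proof}
Let $R=\bz_{(2)}[y_1,y_2,\dots]$, graded by $\deg y_i=i$, and substitute $p_i=2y_i$. We must show that $L_j$ then lies in $2^{\alpha(j)}R$.

Let $G$ be the set of series $1+a_1+a_2+\cdots$ with $a_j\in2^{\alpha(j)}R_j$. It is closed under multiplication, since $\alpha(i+j)\leq\alpha(i)+\alpha(j)$. It also contains $\exp(w)$ for every $w\in2^{\alpha(j)}R_j$ with $j\geq1$. Indeed, the coefficients of $w^f/f!$ have valuation at least
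$$
f\alpha(j)-f+\alpha(f)=\alpha(f)\alpha(j)+(f-\alpha(f))(\alpha(j)-1)\geq\alpha(fj).
$$

Factor $1+2y_1+2y_2+\cdots$ as $\prod_{i\geq1}(1+2z_i)$ with $z_i\in R_i$. The total class $L$ is multiplicative, so it suffices to prove that $L(1+2z)\in G$ for $z\in R_i$. We have $\log L=\sum_j c_js_j$, where $s_j$ is the $j$th Newton polynomial in the $p$'s and
$$
\log\frac{x}{\tanh x}=\sum_{j\geq1}c_jx^{2j},\qquad c_j=\frac{2^{2j}(2^{2j}-2)B_{2j}}{2j\,(2j)!}.
$$
Thus $\nu(c_j)=\alpha(j)-1-\nu(j)$. For the total class $1+2z$ one has $s_{ie}=\pm i(2z)^e$, and $s_j=0$ if $i$ does not divide $j$. So the term of degree $ie$ in $\log L(1+2z)$ is $\pm\, i\,c_{ie}2^ez^e$, and
$$
\nu(i\,c_{ie}2^e)=\alpha(ie)+e-1-\nu(e)\geq\alpha(ie).
$$
Hence $L(1+2z)$ is a product of exponentials that lie in $G$.
\end{proof}

We also use the following results of Anderson, Brown and Peterson \cite{abp}.
\begin{enumerate}
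\item[(a)] Localized at $2$, the spectrum $MSpin$ is a wedge of connective covers $ko\langle8i\rangle$ and $ko\langle8i+2\rangle$, and of suspensions of $H\bz/2$. The group $\Omega^{Spin}_{8k+2}$ is a finite $2$-group.
\item[(b)] There are stable characteristic classes $\pi^j\in KO^0(BSO)$, $j\geq1$, which vanish on trivial bundles and satisfy $ch(\pi^j\otimes\mathbb{C})=p_j+\text{higher terms}$. Evaluating $\pi^{j_1}\cdots\pi^{j_r}$ on the $KO$-fundamental class of a closed spin $d$-manifold gives a spin bordism invariant with values in $KO_d$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{two}]
Since $\alpha(8k+2)=\alpha(k)+1$, proposition \ref{sw} shows that the Stiefel--Whitney numbers of $T$ vanish. Equivalently, $[T]$ has zero Hurewicz image in $H_*(MSpin;\bz/2)$.

Consider the summands in (a) that have nonzero homotopy in degree $8k+2$. For $ko\langle8k+2\rangle$ and $\Sigma^{8k+2}H\bz/2$ this is the bottom homotopy group, and it injects into mod $2$ homology. So $[T]$ has no component in these. In each of the remaining summands, $\pi_{8k+2}=\eta^2\pi_{8k}$. After clearing an odd denominator, we find a closed spin $8k$-manifold $N$ with
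$$
[T]=[N\times\bt].
$$
By proposition \ref{torus} it remains to show that $\sign N$ is even.

Let $j_1+\cdots+j_r=2k$ with all $j_i\geq1$, and put $\pi=\pi^{j_1}\cdots\pi^{j_r}$. Complexification identifies $KO_{8k}$ with $\bz$. Under this identification the $\pi$-number of $N$ is
$$
\langle ch(\pi\otimes\mathbb{C})\,\hat A(N),[N]\rangle=\langle p_{j_1}\cdots p_{j_r},[N]\rangle .
$$
The $\pi$-number of $N\times\bt$ is $\eta^2$ times this, and multiplication by $\eta^2$ maps $KO_{8k}$ onto $KO_{8k+2}=\bz/2$. If $r\geq\alpha(k)$, then $r\geq\ell(T)$, so $\pi(T)=0$. Therefore
$$
\langle p_{j_1}\cdots p_{j_r},[N]\rangle\ \text{ is even whenever } r\geq\alpha(k).
$$
If instead $r<\alpha(k)=\alpha(2k)$, the coefficient of $p_{j_1}\cdots p_{j_r}$ in $L_{2k}$ is even, by lemma \ref{lpoly}. So every term of $\sign N=\langle L_{2k},[N]\rangle$ lies in $2\bz_{(2)}$.
\end{proof}

\section{Inertia groups and a proof of theorem \ref{one}}

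Let $a,b\subset P$ be the two core spheres. They meet transversally in one point, and each has normal bundle $\tau$. Suppose $P$ is embedded in a closed spin $2m$-manifold $T$, and let $V_P\subset H^m(T)$ be spanned by the classes dual to $a$ and $b$. The cup product is nondegenerate on $V_P$. By (\ref{sphere}) and the quadratic identity, $q=\frac12$ on all three nonzero elements of $V_P$. Hence, for every $h$,
\begin{equation}\label{plumb}
\gamma(V_P)=-1 .
\end{equation}

For both parts of the theorem we use the boundary connected sum
$$
W=(M\times I)\,\natural\,P .
$$
It is a spin cobordism from $M$ to $M\#\sk$, and it is homotopy equivalent to $M\vee P$.

\begin{proof}[Proof of part (1)]
Use the given diffeomorphism to glue the two ends of $W$ to the two ends of a cylinder $M\times I$. The result is a closed spin $2m$-manifold $T$.

Since $P$ is parallelizable, the stable tangent bundle of $W$ is pulled back from that of $M$ along the retraction $W\to M$ that collapses $P$. Open neighborhoods of $W$ and of the cylinder are therefore each covered by $\ell(M)$ stably parallelizable open sets. So $\ell(T)\leq2\ell(M)\leq\alpha(k)$, and theorem \ref{two} gives $\gamma_h(T)=1$ for every $h$.

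Suppose that $\lambda$ is not in the image of $\Phi_M$. Then $\lambda$ has order two in the cokernel of $\Phi_M$. Since $\bq/\bz$ is injective, we can choose $h$ with $h(\lambda)=\frac12$ and $h\circ\Phi_M=0$. Let $L\subset H^m(T)$ be the image of
$$
H^{4k}(M)\cong H^m(M\times I,M\times\p I)\cong H^m(T,W).
$$
By the choice of $h$, the function $q$ vanishes on $L$.

A class $x\in H^m(T)$ is orthogonal to $V_P$ exactly when $x|_P=0$. By Poincar\'e duality in $M$, it is orthogonal to $L$ exactly when $x|_M=0$. As $H^m(W)=H^m(M)\oplus H^m(P)$, both conditions hold exactly when $x|_W=0$, that is, when $x\in L$. Thus $L$ is a Lagrangian in $V_P^\perp$, and $\gamma(V_P^\perp)=1$. By (\ref{plumb}) we get $\gamma_h(T)=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (2)]
By the Whitney trick, $z$ is homotopic to an embedding in the interior of $M\times I$. Its normal bundle $E$ is stably trivial. Since $m$ is odd and different from $1,3,7$, the kernel of $\pi_{m-1}SO(m)\to\pi_{m-1}SO$ has order two and is generated by $\tau$. The class $\delta y$ is dual to $z$, so $[D(E),U_E]=\Phi_M(y)=\lambda\neq0$. By (\ref{sphere}), $E\cong\tau$.

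Tube $z$ to $a$ inside $W$, avoiding $b$. This gives an embedded sphere $e$ in the class $a+z$ that meets $b$ transversally in one point. Its normal bundle is $\tau+\tau=0$. Let $W_0$ be the complement of an open tubular neighborhood of $e$, and let $W'$ be the result of surgery on $e$. Both are simply connected.

We now use integral homology. Intersection with $e$ maps $H_m(W)=H_m(M)\oplus\bz a\oplus\bz b$ onto $\bz$, with kernel $H_m(M)\oplus\bz a$. Hence $H_j(W_0)\cong H_j(M)$ for $j<m$, and $H_m(W_0)=H_m(M)\oplus\bz a$. Passing from $W_0$ to $W'$ leaves the groups below degree $m$ unchanged and divides $H_m$ by $a+z$.

It follows that each end of $W'$ includes by an isomorphism on $H_j$ for $j\leq m$. So the homology of $W'$ relative to either end vanishes in degrees at most $m$, and by duality in all degrees. Thus $W'$ is a simply connected $h$-cobordism, and $M\#\sk\cong M$.
\end{proof}

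The two parts together give a complete answer when the middle homology is spherical.

\begin{corollary}
Let $M$ be a closed, simply connected spin $(8k+1)$-manifold with $2\ell(M)\leq\alpha(k)$. Suppose that $H_m(M;\bz/2)$ is spanned by maps $z:S^m\to M$ with $z^*TM$ stably trivial. Then $\sk\in I(M)$ if and only if $\lambda$ is in the image of $\Phi_M$.
\end{corollary}

\begin{proof}
Such maps form a subgroup of $\pi_m(M)$, so every class in $H^{4k}(M)$ is dual to one of them. Now apply theorem \ref{one}.
\end{proof}

When $k$ is odd, the condition on $z^*TM$ is automatic, because $\pi_m(BO)=0$. Note also that if $H^1(M)=H^{4k}(M)=0$ and $2\ell(M)\leq\alpha(k)$, part (1) shows that $M\#\sk$ is not orientation preservingly diffeomorphic to $M$.

We close with two further consequences of theorem \ref{two}.

\begin{corollary}
If $\sk$ bounds a compact spin manifold $Y$ with $\ell(Y)<\alpha(k)$, then $H^m(Y)\neq0$.
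\end{corollary}

\begin{proof}
The closed spin manifold $T=Y\cup(-P)$ has $\ell(T)\leq\alpha(k)$, so $\gamma_h(T)=1$. If $H^m(Y)=0$, then $H^m(T)=V_P$, contradicting (\ref{plumb}).
\end{proof}

For example, a plumbing of disk bundles over $S^p$ and $S^q$, with $p,q\geq3$ and $p+q=8k+2$, has $\ell\leq2$. If $p\neq q$ and $\alpha(k)\geq3$, its boundary is therefore never the Kervaire sphere.

\begin{corollary}
Let $X$ be a simply connected finite Poincar\'e complex of dimension $8k+2$ with $w_2(X)=0$, $H^m(X)=0$ and $\cat(X)<\alpha(k)$. Then $X$ is homotopy equivalent to a closed smooth manifold if and only if its Spivak fibration has a vector bundle reduction.
\end{corollary}

\begin{proof}
Necessity is clear. A reduction gives a degree one normal map $T\to X$, which we make $m$-connected by surgery. The normal bundle of $T$ is pulled back from $X$. So $T$ is spin, $\ell(T)\leq\alpha(k)$, and $\gamma_h(T)=1$.

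Since $H^m(X)=0$, every class in $H^m(T)$ is dual to an embedded sphere in the surgery kernel. The normal bundle of such a sphere is trivial or is $\tau$, and by (\ref{sphere}) the value of $q$ is $0$ or $\frac12$ accordingly. Thus $q$ is the quadratic form whose Arf invariant is the surgery obstruction \cite{bbook}. The equation $\gamma_h(T)=1$ says that this obstruction vanishes.
\end{proof}

\end{document}
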